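\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\rhobar}{\overline{\rho}}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
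\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Lifting Wach modules in twice the Fontaine--Laffaille range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an unramified extension of $\Qp$, with $p$ odd. We ask when a mod $p$ Wach module for $K$ is the reduction of a lattice in a crystalline representation with the same Hodge--Tate weights. We prove that it always is, in any rank, if the weights are regular and lie in $[0,2p-1]$, or in $[0,2p]$ when $K=\Qp$. No genericity hypothesis is needed. We give examples showing that the first bound is optimal for every $K\ne\Qp$, and that the second is optimal if $p\ge5$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many questions about the weight part of Serre's conjecture and about crystalline deformation rings come down to constructing crystalline lifts, with prescribed Hodge--Tate weights, of a mod $p$ representation of the Galois group of a $p$-adic field $K$. When $K$ is unramified and the weights lie in $[0,p-2]$, this is done by the theory of Fontaine and Laffaille \cite{FL}, in which every mod $p$ object lifts with the same weights. See \cite{Wach} and \cite{TVX} for its comparison with Wach modules and with prismatic $F$-gauges. The range $[0,p]$ was studied in rank two in \cite{GLS}, and in higher rank, under additional hypotheses, in \cite{Gao}, \cite{Bar1} and \cite{Bar2}. For more recent work on resolutions of crystalline deformation spaces see \cite{BLL}. In arbitrary weight there are now strong necessary conditions on reductions \cite{BGK}, but we know of no theorem that lifts all mod $p$ objects of regular weight, in every rank, in a range longer than $[0,p]$.

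Here we determine how far the lifting property extends. We use Wach modules, which classify lattices in crystalline representations of any weight \cite{Berger}. A mod $p$ Wach module has a \emph{type}, given by the elementary divisors of its Frobenius, and the question is whether it lifts to a Wach module whose Hodge--Tate weights are equal to this type. Put
\[h(K)=\begin{cases}2p&\text{if }K=\Qp,\\ 2p-1&\text{otherwise.}\end{cases}\]
Our main result is the following (Theorem \ref{thm: main}).

\begin{ithm}\label{thm: A}
Let $p>2$, let $K/\Qp$ be a finite unramified extension, and let $\F$ be a finite field containing the residue field of $K$. Let $\Nbar$ be a Wach module for $K$ over $\F$, of any rank and of type $\lambda$. Assume that
\begin{itemize}
\item $\lambda$ is regular, and
\item the entries of $\lambda$ lie in $[0,h(K)]$.
\end{itemize}
Then, after a finite extension of $\F$, $\Nbar$ is the reduction of the Wach module of a lattice in a crystalline representation with Hodge--Tate weights $\lambda$. In particular, the mod $p$ Galois representation attached to $\Nbar$ has a crystalline lift with these weights.
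\end{ithm}

(The terminology is explained in Section \ref{sec: definitions}.) The Galois representation need not be semisimple or generic, and the weights may be congruent to one another modulo $p$. Both hypotheses are needed (Theorem \ref{thm: examples}).

\begin{ithm}\label{thm: B}
The first conclusion of Theorem \ref{thm: A} fails for some Wach module
\begin{itemize}
\item of rank $2$ and regular type in $[0,2p]$, for every unramified $K\ne\Qp$;
\item of rank $2$ and type $(2p+1,0)$, for $K=\Qp$ and $p\ge5$;
\item of rank $3$ and type $(p+1,0,0)$, for $K=\Qp$.
\end{itemize}
\end{ithm}

Theorem \ref{thm: A} has consequences which do not mention Wach modules. For instance, suppose that $\rhobar$ has a crystalline lift whose weights at each embedding lie in $[0,h(K)]$ and are distinct modulo $p$. Then every subquotient of $\rhobar$ has such a lift (Corollary \ref{cor: subquotients}). We stress that Theorem \ref{thm: B} concerns Wach modules, and says nothing about other lattices in the same mod $p$ $(\varphi,\Gamma)$-module. Nor do we determine the weights other than its type in which a given Wach module lifts.

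The proof does not show that obstructions vanish. Instead we present the moduli problem by finitely many equations and bound the dimension of its special fibre, which forces it to be flat. This way of producing lifts comes from the global arguments of \cite{Bockle} and \cite{KW}; estimates of dimensions in characteristic $p$ also underlie the crystalline lifts of \cite{EG}. The equations that remain in characteristic $p$ resemble the monodromy condition of \cite{LLLM}. The main one says that a flag lies in a Hessenberg variety of the Sen operator. When weights are congruent modulo $p$ this variety can be too large, and we show that the excess is cancelled by the codimension of the locus on which it occurs.

The paper is arranged as follows. Section \ref{sec: definitions} recalls Wach modules and writes them in terms of matrices. Section \ref{sec: criterion} shows that the lifting property is equivalent to a bound on a dimension. Section \ref{sec: mod p} turns that bound into linear algebra and proves Theorem \ref{thm: A}. Section \ref{sec: examples} contains the examples.

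\subsection{Notation}
Throughout, $p$ is odd and $K/\Qp$ is unramified of degree $f$, with absolute Galois group $G_K$. We let $E$ be a finite extension of $\Qp$ containing $K$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$. The embeddings $\sigma_j:K\to E$ are indexed by $j\in\Z/f\Z$, with $\sigma_{j+1}\circ\mathrm{Frob}=\sigma_j$. The cyclotomic character has Hodge--Tate weight $-1$.

A \emph{weight} is a tuple $\lambda=(\lambda_j)_j$, where $\lambda_j=(\lambda_{j,1}\ge\dots\ge\lambda_{j,n})$ is a sequence of non-negative integers. It is \emph{regular} if all these inequalities are strict, and \emph{bounded by $h$} if $\lambda_{j,1}\le h$ for all $j$. We write $x^{\lambda_j}$ for $\diag(x^{\lambda_{j,1}},\dots,x^{\lambda_{j,n}})$, and $\bar\lambda_j$ for $\diag(\lambda_{j,1},\dots,\lambda_{j,n})$ modulo $p$.

For a matrix carrying the index $j$, the \emph{gap} of the position $(i,k)$ is $\lambda_{j,k}-\lambda_{j,i}$. Thus positive gaps lie below the diagonal. We write $X_j^{[a]}$ for the matrix obtained from $X_j$ by keeping the entries of gap $a$ and replacing the others by zero. For $a\ge0$ we let $F_{j,a}\subset M_n(\Fpbar)$ be the space of matrices whose entries of gap greater than $a$ vanish, and we put $c_{j,a}=\codim F_{j,a}$. The space of upper triangular matrices is $\gb$.

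\section{Definitions}\label{sec: definitions}
\subsection{}
Let $\Gamma=\operatorname{Gal}(K(\mu_{p^\infty})/K)=\Zp^\times$. The ring $\Zp[[X]]$ carries the usual operators $\varphi(1+X)=(1+X)^p$ and $a(1+X)=(1+X)^a$ for $a\in\Gamma$. By Lubin--Tate theory it has a coordinate $t$ with $\varphi(t)=pt+t^p$, on which $\zeta\in\mu_{p-1}\subset\Gamma$ acts by $t\mapsto\zeta t$. Put
\[z=t^{p-1},\qquad q=\varphi(t)/t=z+p,\qquad \gamma=1+p\in\Gamma.\]
Then $\Zp[[z]]$ is the ring of $\mu_{p-1}$-invariants, and $\varphi(z)=zq^{p-1}$.

\begin{lem}\label{lem: gamma}
\begin{enumerate}
\item We have $\gamma(z)\equiv z\pmod{zq}$ and $\gamma(z)/z\equiv(1+p)^{p-1}\pmod z$. The element $\gamma(q)/q$ is a unit, congruent to $1$ modulo $z$ and to $1+p$ modulo $q$.
\item In $\F_p[[z]]$ we have $z/\gamma(z)=1+z-z^2+O(z^3)$. Consequently
\begin{align*}
\gamma(z^a)&=z^a-az^{a+1}+O(z^{a+2}),\\
\gamma(z^p)&=z^p-z^{2p}+O(z^{3p}),\\
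\gamma(z^{b-1})&=z^{b-1}+z^b-z^{b+1}+O(z^{b+2})\quad\text{if }p\mid b.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathfrak F$ be the formal group law in the coordinate $t$, so that $\gamma(t)=\mathfrak F(t,tq)$. Then $v=\gamma(t)/t$ lies in $\Zp[[z]]$, and is congruent to $1$ modulo $q$ and to $1+p$ modulo $z$. Since $\gamma(z)/z=v^{p-1}$ and $\gamma(q)/q=\varphi(v)/v$, this gives (1).

The monomials of $\mathfrak F(x,y)-x-y$ are divisible by $xy$ and have degree congruent to $1$ modulo $p-1$. As $\mathfrak F$ commutes with $pt+t^p$, its part of degree $p$ is
\[\frac{(x+y)^p-x^p-y^p}{p^p-p}\equiv-x^{p-1}y\pmod{p,y^2}.\]
Substituting $(x,y)=(t,t^p)$ gives $v\equiv1+z-z^2\pmod{p,z^3}$. Since $p\ge3$, the same congruence holds for $z/\gamma(z)=v^{1-p}$. The three formulae follow; for the last, write $\gamma(z^{b-1})=\gamma(z^b)\gamma(z^{-1})$.
\end{proof}

Let $R$ be $\cO$ or $\F$, and extend $\varphi$ and $\gamma$ to $R[[z]]$ by $R$-linearity.

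\begin{defn}
A \emph{Wach module} of rank $n$ over $R$ is a tuple $N=(N_j)_j$ of free $R[[z]]$-modules of rank $n$, with commuting semilinear maps $\varphi:N_j\to N_{j+1}$ and $\gamma:N_j\to N_j$, such that
\begin{itemize}
\item the cokernel of each $\varphi^*N_j\to N_{j+1}$ is killed by $q^h$ for some $h\ge0$, and
\item $\gamma$ is the identity on each $N_j/zN_j$.
\end{itemize}
We then say that $N$ has \emph{height at most $h$}.
\end{defn}

The operator $\gamma-1$ is topologically nilpotent on $N$, so $\gamma$ defines a continuous action of $1+p\Zp$. Extension of scalars to $R[[t]]$ and passage to $\mu_{p-1}$-invariants identify this definition with the usual one. Inverting $z$ and completing $p$-adically gives an \'etale $(\varphi,\Gamma)$-module, and so by \cite{Fontaine} a representation $T(N)$ of $G_K$ over $R$. The formation of $T(N)$ commutes with reduction modulo $\varpi$. The following is Proposition III.4.2 and Th\'eor\`eme III.4.4 of \cite{Berger}, applied with coefficients.

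\begin{thm}\label{thm: Berger}
The functor $T$ is an equivalence between Wach modules over $\cO$ and $G_K$-stable $\cO$-lattices in crystalline representations with non-negative Hodge--Tate weights. The weights of $T(N)$ at $\sigma_j$ are the exponents of $q$ in the elementary divisors of $\varphi^*N_j\to N_{j+1}$ over $\cO[[z]][1/p]$.
\end{thm}

Given bases of the $N_j$, let $P_j$ be the matrix of $\varphi:N_j\to N_{j+1}$ and let $G_j$ be that of $\gamma$ on $N_j$. The two operators commute if and only if $G_{j+1}\gamma(P_j)=P_j\varphi(G_j)$ for all $j$.

\begin{defn}
A basis of $N$ is \emph{adapted to $\lambda$} if $P_j=q^{\lambda_j}A_j$ with $A_j\in\GL_n(R[[z]])$ for all $j$. By the theory of elementary divisors, a Wach module $\Nbar$ over $\F$ has a basis adapted to $\lambda$ for a unique weight $\lambda$, which we call its \emph{type}. We say that $\Nbar$ \emph{lifts in its own weight} if, after a finite extension of $E$, there is a Wach module $N$ over $\cO$ with $N/\varpi N\cong\Nbar$ such that $T(N)$ has Hodge--Tate weights $\lambda$.
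\end{defn}

\begin{lem}\label{lem: adapted}
Let $N$ be a Wach module over $\cO$. If $N$ has a basis adapted to $\lambda$, then $T(N)$ has Hodge--Tate weights $\lambda$. Conversely, if $T(N)$ has Hodge--Tate weights $\lambda$ and $N/\varpi N$ has type $\lambda$, then every adapted basis of $N/\varpi N$ lifts to an adapted basis of $N$.
\end{lem}
\begin{proof}
The first statement follows from Theorem \ref{thm: Berger}. For the second, the same theorem shows that $q^{-\lambda_{j,n}}P_j$ has entries in $\cO[[z]][1/p]$, hence in $\cO[[z]]$. One of them is a unit, by the hypothesis on $N/\varpi N$. Row and column operations and induction on $n$ now give $P_j\in\GL_n(\cO[[z]])\,q^{\lambda_j}\GL_n(\cO[[z]])$, so $N$ has an adapted basis.

A change of basis $(B_j)_j$ takes an adapted basis to an adapted basis exactly when each $q^{-\lambda_j}B_{j+1}q^{\lambda_j}$ has integral entries. This is a divisibility condition on each entry of $B_{j+1}$, so any such change of basis over $\F$ lifts to one over $\cO$.
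\end{proof}

For an invertible matrix $A$, write $A*H=AH\gamma(A)^{-1}$. Let $m_{j,ik}$ be the larger of $1$ and the gap of $(i,k)$. Let $\cH_j(R)$ be the set of matrices $H$ such that $(H-1)_{ik}\in zq^{m_{j,ik}}R[[z]]$ for all $i,k$. For $H\in\cH_j(R)$, Lemma \ref{lem: gamma}(1) shows that
\[\Theta_j(H):=q^{\lambda_j}H\gamma(q)^{-\lambda_j}\]
lies in $1+zM_n(R[[z]])$.

\begin{lem}\label{lem: matrices}
Giving a Wach module over $R$ with a basis adapted to $\lambda$ is the same as giving matrices $A_j\in\GL_n(R[[z]])$ and $H_j\in\cH_j(R)$ such that
\begin{equation}\label{eq: main}
H_j\gamma(A_j)=A_j\,\varphi(\Theta_{j-1}(H_{j-1}))\qquad\text{for all }j.
\end{equation}
\end{lem}
\begin{proof}
The correspondence is $P_j=q^{\lambda_j}A_j$ and $G_{j+1}=\Theta_j(H_j)$, and \eqref{eq: main} is the commutation relation. It remains to see that the matrix $H_j=q^{-\lambda_j}G_{j+1}\gamma(q)^{\lambda_j}$ attached to a Wach module lies in $\cH_j(R)$. An entry of positive gap $a$ is visibly divisible by $zq^a$. Moreover $H_j=A_j*\varphi(G_j)$ is congruent to $1$ modulo $zq$, because $\varphi(G_j)\equiv1$ and $\gamma(A_j)\equiv A_j$ modulo $zq$.
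\end{proof}

\section{A lifting criterion}\label{sec: criterion}
\subsection{}
From now on $\lambda$ is a weight bounded by $3p-3$, not necessarily regular. Note that $h(K)\le3p-3$.

Let $I$ be the ideal generated by $(zq)^{3p}$. The ring $\Zp[[z]]/I$ is free of rank $6p$ over $\Zp$, and carries $\varphi$ and $\gamma$. The class of $H$ modulo $I$ determines $\Theta_j(H)$ modulo $z^{3p}$, and so determines $\varphi(\Theta_j(H))$ modulo $I$. Thus \eqref{eq: main} makes sense modulo $I$.

Let $\cY$ be the $\Zp$-scheme of its solutions modulo $I$. Explicitly, the unknowns are the invertible matrices $A_j$ modulo $I$, and the quotients $(H_j-1)_{ik}/(zq^{m_{j,ik}})$ modulo $z^{3p-1}q^{3p-m_{j,ik}}$. They range over an open subscheme of an affine space over $\Zp$. The two sides of \eqref{eq: main} agree modulo $zq$, so there are $(6p-2)fn^2$ equations. The number of unknowns minus the number of equations is
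\[d=\sum_j\Bigl(6pn^2-\sum_{i,k}(m_{j,ik}-1)\Bigr)=\sum_j\Bigl(6pn^2-\sum_{a\ge1}c_{j,a}\Bigr).\]
We put $Y=\cY\times_{\Zp}\Fpbar$.

The next lemma is a successive approximation of the kind used in \cite{BLZ}.

\begin{lem}\label{lem: approximation}
Let $y\in\cY(R)$, and choose matrices $A_j\in\GL_n(R[[z]])$ in the classes modulo $I$ given by $y$. Then there are unique $H_j\in\cH_j(R)$ in the classes given by $y$ which satisfy \eqref{eq: main}.
\end{lem}
\begin{proof}
The map $(H_j)\mapsto(A_j*\varphi(\Theta_{j-1}(H_{j-1})))$ preserves the given classes modulo $I$. Let $\gm$ be the maximal ideal of $R[[z]]$. If two tuples are congruent modulo $\gm^cI$, then their images under the $\Theta_j$ are congruent modulo $\gm^cz^{3p}$. Since $\varphi(\gm^cz^{3p})\subset\gm^{c+1}I$, the map is a contraction.
\end{proof}

\begin{lem}\label{lem: generic fibre}
The generic fibre of $\cY$ is smooth of dimension $d$ at each of its points.
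\end{lem}
\begin{proof}
Take a point over a field $L$ of characteristic zero, and put $J=\varphi(\Theta_{j-1}(H_{j-1}))$. Replace $A_j$ by $A_j(1+\epsilon V)$ with $\epsilon^2=0$. This affects only the $j$th equation. Up to multiplication by invertible matrices, the derivative of that equation is
\[V\mapsto J\gamma(V)J^{-1}-V.\]
It is enough to show that this operator is bijective on
\[zqM_n(L[z]/I)=zM_n(L[z]/z^{3p})\times qM_n(L[z]/q^{3p}).\]
Filter the two factors by the powers of $z$ and of $q$. Since $J\equiv1\pmod{zq}$, Lemma \ref{lem: gamma}(1) shows that the operator acts on each graded piece by $(1+p)^b-1$ for some $b\ge1$.
\end{proof}

\begin{prop}\label{prop: criterion}
The following are equivalent.
\begin{enumerate}
\item $\dim Y\le d$.
\item For every $\F$, every Wach module of type $\lambda$ over $\F$ lifts in its own weight.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1). Let $\Nbar$ have type $\lambda$, and choose an adapted basis. We obtain matrices $\bar A_j,\bar H_j$ and a point $\bar y\in\cY(\F)$. The completed local ring of $\cY_{\cO}$ at $\bar y$ is the quotient of a power series ring over $\cO$ in $d+r$ variables by $r$ elements, where $r=(6p-2)fn^2$. By (1), these elements and $\varpi$ form a regular sequence. The ring is therefore flat over $\cO$, so after enlarging $E$ the point $\bar y$ lifts to some $y\in\cY(\cO)$.

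Choose $A_j\in\GL_n(\cO[[z]])$ which agree with $y$ modulo $I$ and with $\bar A_j$ modulo $\varpi$. Lemma \ref{lem: approximation} provides matrices $H_j$, and its uniqueness statement over $\F$ shows that they reduce to the $\bar H_j$. Lemmas \ref{lem: matrices} and \ref{lem: adapted} now give (2).

Suppose instead that $\dim Y>d$. By Lemma \ref{lem: generic fibre}, the closure in $\cY$ of the generic fibre has special fibre of dimension at most $d$. So for some $\F$ there is a point $\bar y\in\cY(\F)$ outside this closure. By Lemma \ref{lem: approximation} it comes from a Wach module $\Nbar$ with an adapted basis. If $\Nbar$ lifted in its own weight, then by Lemma \ref{lem: adapted} the point $\bar y$ would lift to characteristic zero, which it does not.
\end{proof}

\section{Wach modules modulo $p$}\label{sec: mod p}
\subsection{}
We now work over $\Fpbar$, where $q=z$ and $\varphi(z)=z^p$, and we regard all schemes as varieties. An element of $\cH_j$ is a series
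\[H_j=1+\sum_{a\ge1}H_{j,a}z^{a+1},\qquad H_{j,a}\in F_{j,a}.\]
We will see that only the terms with $a=p$ and $a=2p$ matter. Write
\[H(C,D)=1+Cz^{p+1}+Dz^{2p+1}.\]
If $C_j\in F_{j,p}$ and $D_j\in F_{j,2p}$, then Lemma \ref{lem: gamma}(2) gives
\[\Theta_j(H(C_j,D_j))=z^{\lambda_j}H(C_j,D_j)z^{-\lambda_j}\,(z/\gamma(z))^{\lambda_j}=1+s_jz+s'_jz^2+O(z^3),\]
where
\begin{equation}\label{eq: s}
\begin{gathered}
s_j=\bar\lambda_j+X_j,\qquad X_j=C_j^{[p]}+D_j^{[2p]},\\
s'_j=C_j^{[p-1]}+D_j^{[2p-1]}+X_j\bar\lambda_j+\nu_j,
\end{gathered}
\end{equation}
and $\nu_j$ is a diagonal matrix depending only on $\lambda_j$.

\begin{defn}
Let $\cX$ be the variety of tuples $(g_j,W_j,C_j,D_j)_j$, with $g_j\in\GL_n$, $W_j\in M_n$, $C_j\in F_{j,p}$ and $D_j\in F_{j,2p}$, such that
\begin{equation}\label{eq: X}
C_j=g_js_{j-1}g_j^{-1},\qquad D_j=g_js'_{j-1}g_j^{-1}+W_j-[C_j,W_j]
\end{equation}
for all $j$, where $s_j$ and $s'_j$ are given by \eqref{eq: s}. Put
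\[e=\sum_j(2n^2-c_{j,p}-c_{j,2p}).\]
\end{defn}

\begin{lem}\label{lem: normal form}
There is a polynomial $\pi\in\F_p[x]$ with the following property. Let $s,s',C,D\in M_n(\Fpbar)$, and consider the equation
\[H(C,D)\gamma(U)\equiv U(1+sz^p+s'z^{2p})\pmod{z^{3p}}\]
in $U=1+\sum_{a=1}^{3p-2}U_az^a$. It has a solution with given $U_p$ and $U_{2p}$ if and only if
\[C=s\quad\text{and}\quad D=s'+W-[s,W],\quad\text{where }W=U_p+\pi(s).\]
The solution is then unique.
\end{lem}
\begin{proof}
We compare coefficients, using Lemma \ref{lem: gamma}(2). If $p\nmid a$, the coefficient of $z^{a+1}$ determines $U_a$ in terms of the earlier coefficients of $U$, and imposes nothing else. So only the coefficients of $z^{p+1}$ and $z^{2p+1}$ give conditions.

We first find $U_1=\dots=U_{p-2}=0$. The coefficients of $z^p$ and $z^{p+1}$ give $U_{p-1}=s$ and $C=U_{p-1}$. Neither $U_p$ nor $s'$ contributes below $z^{2p}$, so $U_{p+1},\dots,U_{2p-2}$ are universal polynomials in $s$. The coefficients of $z^{2p}$ and $z^{2p+1}$ then give
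\begin{align*}
U_{2p-1}-U_p&=U_ps+s'+\pi_1(s),\\
D+sU_p-U_{2p-1}&=\pi_2(s),
\end{align*}
for universal polynomials $\pi_1,\pi_2$. Adding these, we see that $\pi=\pi_1+\pi_2$ has the required property, since $\pi(s)$ commutes with $s$.
\end{proof}

\begin{prop}\label{prop: reduction}
We have $\dim Y-d=\dim\cX-e$.
\end{prop}
\begin{proof}
Write $A_j=\sum_aA_{j,a}z^a$. The coordinates on $Y$ are the $H_{j,a}$ with $a\le6p-2$ and the $A_{j,a}$ with $a\le6p-1$. For $1\le a\le6p-2$, the coefficient of $z^{a+1}$ in \eqref{eq: main} is an equation
\begin{equation}\label{eq: level}
H_{j,a}A_{j,0}-aA_{j,a}=\cdots,
\end{equation}
whose right hand side involves only the $A_{j,b}$ and $H_{j,b}$ with $b<a$, and the class of $\varphi(\Theta_{j-1}(H_{j-1}))$ modulo $z^{a+2}$. Put $l=\lfloor(a+1)/p\rfloor$. Since $\lambda$ is bounded by $3p-3$, this class depends only on the $H_{j-1,b}$ with $b\le l+3p-4$.

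{\sl Step 1: truncation.} The equations with $a\le3p-2$ involve only coordinates with index at most $3p-2$. Let $Y'$ be the variety that they define in those coordinates. If $a\ge3p-1$, then $F_{j,a}=M_n$ and $l\ge3$, so $l+3p-4\le pl-1$. This is at most $a$, and is less than $a$ if $p\mid a$. Thus when $p\nmid a$ we may choose all the $H_{j,a}$ freely, and \eqref{eq: level} determines the $A_{j,a}$. When $p\mid a$ we may choose the $A_{j,a}$ freely, and \eqref{eq: level} determines the $H_{j,a}$. The $A_{j,6p-1}$ are unconstrained. Hence
\[\dim Y=\dim Y'+(3p+1)fn^2.\]

{\sl Step 2: normalising $H_j$.} Let $\cB_j$ be the affine space of polynomials $B=1+\sum B_az^a$, where $1\le a\le3p-2$, $p\nmid a$ and $B_a\in F_{j,a}$. For such a $B$, the matrix $B^\sharp=z^{\lambda_j}Bz^{-\lambda_j}$ lies in $\GL_n(\Fpbar[[z]])$, and
\[\Theta_j(B*H)=B^\sharp*\Theta_j(H).\]
In particular $H\mapsto B*H$ preserves $\cH_j$. The coefficient of $z^{a+1}$ in $B*H(C,D)$ is $aB_a$, $C$ or $D$, according as $p\nmid a$, $a=p$ or $a=2p$, plus a function of the variables of smaller index. That function takes values in $F_{j,a}$, as one sees by setting the new variable to zero. So modulo $z^{3p}$ every element of $\cH_j$ is uniquely of the form $B*H(C,D)$ with $B\in\cB_j$, $C\in F_{j,p}$ and $D\in F_{j,2p}$.

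Let $Y''\subset Y'$ be the locus where $H_j=H(C_j,D_j)$ for all $j$. It follows that
\[((B_j),(A_j,H_j))\mapsto(B_jA_j\varphi(B_{j-1}^\sharp)^{-1},\,B_j*H_j)\]
is a bijective morphism from $\prod_j\cB_j\times Y''$ to $Y'$. Hence
\[\dim Y'=\dim Y''+\sum_j\Bigl((3p-4)n^2-\sum_{p\nmid a}c_{j,a}\Bigr).\]

{\sl Step 3: solving for $A_j$.} On $Y''$ write $A_j=U_jg_j$, with $g_j=A_{j,0}$. Apply Lemma \ref{lem: normal form} to $U_j$, taking $s=g_js_{j-1}g_j^{-1}$ and $s'=g_js'_{j-1}g_j^{-1}$. It gives a bijective morphism $Y''\to\cX\times M_n^f$, where the second factor records the coefficients of $z^{2p}$ in the $U_j$. Hence $\dim Y''=\dim\cX+fn^2$.

Adding the three formulae gives the result.
\end{proof}

\subsection{The dimension estimate}
We need two lemmas of linear algebra over $\Fpbar$. The first rests on the following theorem of Steinberg and Spaltenstein (see \S10 of \cite{Jantzen}): if $O$ is a nilpotent conjugacy class in $M_n$, then
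\begin{equation}\label{eq: Spaltenstein}
\dim(O\cap\gb)=\tfrac12\dim O.
\end{equation}
The corresponding statement for a product of matrix algebras follows.

\begin{lem}\label{lem: half}
If $\Omega$ is any conjugacy class in $M_n$ and $x\in M_n$, then
\[\dim(\Omega\cap(x+\gb))\le\tfrac12\dim\Omega.\]
\end{lem}
\begin{proof}
For a subvariety $V$ of $M_n$, let $V_\infty$ be the zero locus of the top-degree forms of the polynomials vanishing on $V$. Then $\dim V_\infty=\dim V$. The cone $\Omega_\infty$ is stable under conjugation. It consists of nilpotent matrices, because the characteristic polynomial is constant on $\Omega$. So it is a finite union of nilpotent classes, each of dimension at most $\dim\Omega$. For $V=\Omega\cap(x+\gb)$ we have $V_\infty\subset\Omega_\infty\cap\gb$, and we apply \eqref{eq: Spaltenstein}.
\end{proof}

\begin{lem}\label{lem: torus}
Let $Z$ be a torus, and let $\chi$ be a surjective homomorphism from $Z$ to the diagonal torus of $\GL_r$. Let $Q\in M_r(\Fpbar)$, and let $b:Z\to\mathbb A^r$ be a morphism. Then the variety
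\[\{(\zeta,y)\in Z\times\mathbb A^r: y=Q\chi(\zeta)y+b(\zeta)\}\]
has dimension at most $\dim Z$.
\end{lem}
\begin{proof}
Each non-empty fibre over $Z$ is a translate of the corresponding fibre for $b=0$. So we may assume that $b=0$, and then that $\chi$ is the identity of $\Gm^r$. Consider the stratum on which the support of $y$ is a given set $J$. The vector $w=\zeta y$ also has support $J$. It determines $y=Qw$, and hence $\zeta_i=w_i/y_i$ for $i\in J$. The stratum therefore has dimension at most $|J|+(r-|J|)=r$.
\end{proof}

\begin{prop}\label{prop: estimate}
If $\lambda$ is regular and bounded by $h(K)$, then $\dim\cX\le e$.
\end{prop}
\begin{proof}
Here $c_{j,2p}=0$ for all $j$. Put $\epsilon=1$ if some position has gap $2p$, and $\epsilon=0$ otherwise. In the first case $f=1$, $\lambda_{0,1}=2p$, $\lambda_{0,n}=0$, and the position is $(n,1)$.

Let $L_j\subset\GL_n$ be the centraliser of $\bar\lambda_j$, and let $Z_j$ be its centre. Let $\gu_j$ be the space of matrices supported in gaps $p$ and $2p$. As $\lambda$ is regular, $\gu_j$ is the space of strictly lower triangular matrices in the Lie algebra of $L_j$. Let $\cE$ be the variety of tuples $(X_j,C_j,g_j)_j$ with
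\[X_j\in\gu_j,\quad C_j\in F_{j,p},\quad C_j^{[p]}=X_j^{[p]},\quad C_j=g_j(\bar\lambda_{j-1}+X_{j-1})g_j^{-1}.\]
By \eqref{eq: s} and \eqref{eq: X} there is a morphism $\cX\to\cE$. We bound the dimension of $\cE$, and then those of the fibres.

{\sl The base.} Stratify $\cE$ by the nilpotent $L_j$-orbits $O_j$ of the $X_j$; there are finitely many strata. On a stratum, $\bar\lambda_j+X_j$ lies in a fixed conjugacy class $\Omega_j$. Its centraliser is the centraliser of $X_j$ in $L_j$, so
\[\tfrac12(\dim\Omega_j-\dim O_j)=\tfrac12(n^2-\dim L_j)=\alpha_j+\beta_j,\]
where $\alpha_j$ and $\beta_j$ count the positions with gap in $[1,p-1]$ and in $[p+1,2p-1]$ respectively. A point of the stratum is specified by the following successive choices.
\begin{itemize}
\item The $X_j$. By \eqref{eq: Spaltenstein}, each has $\frac12\dim O_j$ parameters.
\item The $\alpha_j$ entries of $C_j$ with gap in $[1,p-1]$. Together with $X_j$, these determine $C_j$ modulo $\gb$.
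\item The matrix $C_j\in\Omega_{j-1}$ itself. By Lemma \ref{lem: half}, this has at most $\frac12\dim\Omega_{j-1}$ further parameters.
\item The matrix $g_j$, which has $n^2-\dim\Omega_{j-1}$ parameters.
\end{itemize}
Summing over $j\in\Z/f\Z$, we obtain
\begin{equation}\label{eq: base}
\dim\cE\le\sum_j(n^2-\beta_j)=e-fn^2+\epsilon.
\end{equation}
On the locus where one specified entry of some $C_j$ with gap in $[1,p-1]$ vanishes, the same count gives a bound which is smaller by one.

{\sl The fibres.} The torus $Z=\prod_jZ_j$ acts freely on $\cE$ by $g_j\mapsto g_j\zeta_{j-1}$. Fix a point of $\cE$, and consider the preimage in $\cX$ of its $Z$-orbit. By \eqref{eq: s} and \eqref{eq: X}, a point of this preimage is determined by $\zeta\in Z$, by $W=(W_j)$, and by the vector $y$ of all the entries of the $D_j^{[2p-1]}$.

Conjugation by $Z$ acts on $y$ through a homomorphism $\chi$ to the diagonal torus, and we claim that $\chi$ is surjective. If $\epsilon=0$, there is at most one position of gap $2p-1$ for each $j$, and it joins two different eigenspaces of $\bar\lambda_j$. If $\epsilon=1$ there are at most two such positions. They join the eigenspaces for $0$ and $1$, and for $-1$ and $0$, and these three eigenvalues are distinct. The claim follows in both cases.

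The entries of gap $2p-1$ in the second equation of \eqref{eq: X} have the form
\begin{equation}\label{eq: y}
y=Q\chi(\zeta)y+b(\zeta,W),
\end{equation}
where the matrix $Q$ depends only on the fixed point of $\cE$. Applying Lemma \ref{lem: torus} for each $W$, we see that the preimage of the orbit has dimension at most $\dim Z+fn^2$. Hence the part of $\cX$ over any $Z$-stable subvariety $\cE'\subset\cE$ has dimension at most $\dim\cE'+fn^2$. If $\epsilon=0$, the proposition now follows from \eqref{eq: base}.

{\sl The case $\epsilon=1$.} We drop the index $j$. There is one equation that we have not yet used, namely $D_{n1}=X_{n1}$. By \eqref{eq: X}, $W$ enters this equation through the linear form
\[W\mapsto(W-[C,W])_{n1}=\operatorname{tr}\bigl((E_{1n}+[C,E_{1n}])W\bigr),\]
where $E_{1n}$ is an elementary matrix.

Consider first the locus in $\cE$ where this form is non-zero. The equation then expresses one coordinate of $W$ as a constant linear form in $\chi(\zeta)y$, plus a function of $\zeta$ and the other coordinates of $W$. Now $W$ enters \eqref{eq: y} linearly, with coefficients depending only on $C$. So \eqref{eq: y} keeps its form after we eliminate this coordinate, and Lemma \ref{lem: torus} still applies. The part of $\cX$ over this locus thus has dimension at most $\dim\cE+n^2-1\le e$.

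On the complementary locus we have $[C,E_{1n}]=-E_{1n}$. This means that the off-diagonal entries in the first column and the last row of $C$ vanish, and that $C_{11}-C_{nn}=-1$. So $C$ has two distinct eigenvalues, and some $\lambda_i$ is prime to $p$. The gaps of $(i,1)$ and $(n,i)$ are positive, are prime to $p$, and have sum $2p$. One of them therefore lies in $[1,p-1]$. By the remark after \eqref{eq: base}, this locus has dimension at most $e-n^2$, so the part of $\cX$ over it again has dimension at most $e$.
\end{proof}

\begin{thm}\label{thm: main}
Let $\lambda$ be a regular weight bounded by $h(K)$. Then every Wach module of type $\lambda$ over $\F$ lifts in its own weight.
\end{thm}
\begin{proof}
Propositions \ref{prop: reduction} and \ref{prop: estimate} give $\dim Y\le d$, and we apply Proposition \ref{prop: criterion}.
\end{proof}

If $\Nbar$ is a Wach module over $\F$, then $(\gamma-1)/z$ induces a linear endomorphism of $\Nbar_{j+1}/z\Nbar_{j+1}$. We call it the $j$th \emph{Sen operator}. In the following corollary, lifts are allowed to have coefficients in a finite extension of $E$.

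\begin{cor}\label{cor: subquotients}
Let $h\le h(K)$, let $\rhobar:G_K\to\GL_n(\F)$ be continuous, and for each $j$ let $\Sigma_j$ be a subset of $\F_p$ with $n$ elements. The following are equivalent.
\begin{enumerate}
\item $\rhobar$ has a crystalline lift whose Hodge--Tate weights at each $\sigma_j$ lie in $[0,h]$ and reduce to $\Sigma_j$ modulo $p$.
\item After a finite extension of $\F$, we have $\rhobar\cong T(\Nbar)$ for a Wach module $\Nbar$ of height at most $h$ whose $j$th Sen operator has eigenvalues $\Sigma_j$ for each $j$.
\end{enumerate}
If they hold, then every subquotient of $\rhobar$ has a crystalline lift whose weights at each $\sigma_j$ lie in $[0,h]$ and reduce to distinct elements of $\Sigma_j$.
\end{cor}
\begin{proof}
We compute the eigenvalues of the Sen operator in two ways. First suppose that $\Nbar$ has type $\mu$. In an adapted basis we have $G_{j+1}=z^{\mu_j}H_j\gamma(z)^{-\mu_j}$ with $H_j\equiv1\pmod{z^2}$. So the $j$th Sen operator is lower triangular, with diagonal $\bar\mu_j$.

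Next suppose that $\Nbar=N/\varpi N$, where $T(N)$ has weights $\lambda$. Write $P_j=Bq^{\lambda_j}A$ with $A,B\in\GL_n(\cO[[z]][1/p])$. Then
\[B^{-1}*G_{j+1}=q^{\lambda_j}(A*\varphi(G_j))\gamma(q)^{-\lambda_j},\]
and $A*\varphi(G_j)\equiv1\pmod q$. So the value of $G_{j+1}$ at $z=-p$ has eigenvalues $(1+p)^{-\lambda_{j,i}}$. The value of $(G_{j+1}-1)/z$ there has eigenvalues $(1-(1+p)^{-\lambda_{j,i}})/p$, and it reduces modulo $\varpi$ to the Sen operator. The eigenvalues of the latter are therefore the $\lambda_{j,i}$ modulo $p$.

The second computation shows that (1) implies (2). By the first, a Wach module as in (2) has regular type bounded by $h$ and reducing to the $\Sigma_j$, so (1) follows from Theorem \ref{thm: main}.

Finally, a subrepresentation of $T(\Nbar)$ corresponds to a sub-$(\varphi,\Gamma)$-module of $\Nbar[1/z]$, whose intersection with $\Nbar$ is saturated. In a compatible basis the matrices $P_j$, $z^hP_j^{-1}$ and $(G_j-1)/z$ are integral and block triangular. So this intersection and the quotient by it are Wach modules of height at most $h$, and the eigenvalues of their Sen operators partition the $\Sigma_j$. Thus (2) passes to subquotients, with the $\Sigma_j$ replaced by subsets.
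\end{proof}

\section{Explicit examples for $\GL_2$ and $\GL_3$}\label{sec: examples}
\subsection{}
By Propositions \ref{prop: criterion} and \ref{prop: reduction}, to find a Wach module which does not lift in its own weight it is enough to exhibit a subvariety of $\cX$ of dimension greater than $e$. In rank two these come from the following calculation.

\begin{lem}\label{lem: resonance}
Let $s=\diag(1,0)$, and let $s'$ be diagonal. Let $\mathcal G$ be the set of $g\in\GL_2$ for which $C=gsg^{-1}$ is upper triangular with $C_{11}=0$ and $C_{22}=1$. Then $\dim\mathcal G=3$, and for all $g\in\mathcal G$ and $W\in M_2$ the matrix $gs'g^{-1}+W-[C,W]$ is upper triangular.
\end{lem}
\begin{proof}
The set $\mathcal G$ is a coset of the upper triangular Borel subgroup. The matrix $s'$ is a polynomial in $s$, so $gs'g^{-1}$ is upper triangular. Finally $(W-[C,W])_{21}=(1+C_{11}-C_{22})W_{21}=0$.
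\end{proof}

\begin{thm}\label{thm: examples}
In each of the following cases there is a Wach module of type $\lambda$, over some finite field, which does not lift in its own weight.
\begin{enumerate}
\item $f\ge2$, $n=2$, $\lambda_0=(2p,0)$, $\lambda_1=(p+1,0)$, and $\lambda_j=(1,0)$ for all other $j$.
\item $f=1$, $n=2$, $p\ge5$ and $\lambda=(2p+1,0)$.
\item $f=1$, $n=3$ and $\lambda=(p+1,0,0)$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case $\lambda$ is bounded by $3p-3$, and we show that $\dim\cX>e$.

{\sl Case 1.} We have $F_{0,p}=F_{1,p}=\gb$, and all the other spaces $F_{j,p}$ and $F_{j,2p}$ are $M_2$. So $e=8f-2$. By \eqref{eq: s}, each $s'_j$ is a constant diagonal matrix, $s_j=\diag(1,0)$ for $j\ne0$, and $s_0=(D_0)_{21}E_{21}$. Choose $g_0\in\mathcal G$, and choose the other $g_j$ and all the $W_j$ arbitrarily. Define the $D_j$, and then the $C_j$, by \eqref{eq: X}. Since $f\ge2$ we have $s_{-1}=\diag(1,0)$, so $C_0\in\gb$, and $s_0=0$ by Lemma \ref{lem: resonance}. Hence $C_1=0$ also lies in $\gb$. We obtain a subvariety of $\cX$ of dimension $8f-1$.

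{\sl Case 2.} Here $F_p=F_{2p}=\gb$, so $e=6$. Also $s=\diag(1,0)$, and $s'$ is a constant diagonal matrix. By Lemma \ref{lem: resonance}, every $(g,W)\in\mathcal G\times M_2$ gives a point of $\cX$. So $\dim\cX\ge7$.

{\sl Case 3.} Here $F_p$ is the stabiliser of the first coordinate line and $F_{2p}=M_3$, so $e=16$. Also $s=\diag(1,0,0)$, and $s'$ is constant. Thus $W$ is arbitrary, and the only condition on $g$ is that $g^{-1}$ takes the first coordinate line to an eigenline of $s$. The lines in the kernel of $s$ form a projective line, and the stabiliser in $\GL_3$ of a line has dimension $7$. So $\dim\cX\ge9+1+7=17$.
\end{proof}

\end{document}
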